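\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\vu}{{\mathbf u}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\etal}{{\em et al.}}

\title{A Short Proof of the Existence of Maximum Distance Separable Symbol-Pair Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chee, Ji, Kiah, Wang and Yin (2012) determined all alphabet sizes $q$ admitting a maximum distance separable (MDS) symbol-pair code, for certain lengths and pair-distances. We give a short proof of their theorem in which every construction is a single formula over $\ZZ_q$. Six binary codes are shown to lift unchanged to every $\ZZ_q$, and one nonlinear code settles length eight and pair-distance seven for all $q\ge 3$. We also give short proofs, over the full original ranges, of their two results on MDS symbol-pair codes of length $\Omega(q^2)$.
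\end{abstract}

\section{Introduction}

Cassuto and Blaum \cite{CB} introduced symbol-pair codes for storage devices whose reading head sees two adjacent symbols at a time. An error in such a device corrupts a pair, and the error-correcting capability of a code is governed by its pair-distance.

Chee \etal{} \cite{CJKWY} proved a Singleton-type bound for these codes and studied the MDS codes, which attain it. They found MDS codes of length $n=\Omega(q^2)$ and pair-distance $n-1$ or $n-2$ for prime powers $q$. Their existence theorem \cite[Theorem 4.1]{CJKWY} then determines, for certain lengths and pair-distances, all $q$ for which an MDS code exists. Its proof uses a product construction to reduce to special values of $q$. These are covered by Reed-Solomon codes, interleaving, eulerian graphs, a family of pair-distance five, eleven generator matrices, and codes developed over groups of order $2p$. Later, Kai \etal{} \cite{KZL} obtained MDS codes from constacyclic codes, and Ding \etal{} \cite{DGZZZ,DZG} obtained them from orderings of points in projective spaces. These later constructions are over finite fields, and we know of no other proof of the existence theorem.

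This paper proves the existence theorem without factoring $q$. Two observations suffice. First, an odd determinant of a $3\times 3$ zero-one matrix equals $\pm1$, so that suitable binary generator matrices work over every $\ZZ_q$. Second, the one case with no binary solution is settled by the code
\[
(x+y,\ x,\ y+t,\ x+s,\ y+2t,\ x+2s,\ y+3t,\ s),
\]
where $s$ is the image of $t$ under a simple permutation of $\ZZ_q$. We also recover the long codes of \cite{CJKWY}, by a greedy argument for pair-distance $n-1$ and by splicing $4$-cycles for pair-distance $n-2$. No result on symbol-pair codes is assumed, and all verifications are done by hand.

Section II fixes notation and gives a criterion for a code to be MDS. Section III constructs the long codes. Section IV proves the existence theorem and is independent of Section III. One graph construction is placed in the Appendix. Statements in \cite{CJKWY} are cited by their numbers in the arXiv version.

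\section{Preliminaries}

Let $\Sigma$ be an alphabet of size $q\ge2$, and let $2\le d\le n$. Coordinates are indexed by $\ZZ_n$, and {\em pair $i$} of $\vu\in\Sigma^n$ is $(u_i,u_{i+1})$. The {\em pair-distance} of two vectors is the number of pairs in which they differ. An {\em $(n,d)_q$-symbol-pair code} is a subset of $\Sigma^n$ in which the least pair-distance between distinct codewords is $d$. Throughout, we write
\[
k=n-d+2.
\]

\begin{thm}[Singleton Bound \cite{CJKWY}]\label{thm:bound}
An $(n,d)_q$-symbol-pair code has at most $q^k$ codewords.
\end{thm}

\begin{IEEEproof}
Two codewords with the same first $k$ coordinates agree in at least $k-1=n-d+1$ pairs, so they are equal.
\end{IEEEproof}

A code attaining this bound is {\em MDS}. By Theorem \ref{thm:bound}, a code with $q^k$ codewords cannot have pair-distance greater than $d$. Hence it is an MDS $(n,d)_q$-symbol-pair code as soon as {\em distinct codewords agree in at most $k-2$ pairs}. For linear codes we use the following form of this remark.

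\begin{lem}\label{lem:forms}
Let $R$ be $\ZZ_q$ or $\FF_q$, and let $f_0,\ldots,f_{n-1}$ be linear forms in $k$ variables over $R$. Suppose that any $k-1$ of the pairs $(f_i,f_{i+1})$ together contain $k$ forms whose determinant is a unit. Then
\[
\{(f_0(\mathbf x),\ldots,f_{n-1}(\mathbf x)):\mathbf x\in R^k\}
\]
is an MDS $(n,d)_q$-symbol-pair code.
\end{lem}

\begin{IEEEproof}
Any $k-1$ pairs of a codeword determine $\mathbf x$. So there are $q^k$ codewords, and distinct ones agree in at most $k-2$ pairs.
\end{IEEEproof}

\section{MDS Symbol-Pair Codes of Quadratic Length}\label{sec:long}

In this section $q$ is a prime power, and we apply Lemma \ref{lem:forms} over $\FF_q$ with $k=3$ and $k=4$.

\subsection{MDS Symbol-Pair Codes from Inserting Lines}

\begin{thm}\label{thm:long1}
An MDS $(n,n-1)_q$-symbol-pair code exists for $3\le n\le (q-1)^2+4$.
\end{thm}

\begin{IEEEproof}
Regard the nonzero linear forms in three variables, up to scalars, as the points of the projective plane over $\FF_q$. It suffices to find a cyclic sequence $\ell_0,\ldots,\ell_{n-1}$ of distinct lines, no three consecutive ones concurrent. Indeed, the points $f_i=\ell_{i-1}\cap\ell_i$ and $f_{i+1}$ are then distinct and span $\ell_i$. Two distinct lines span the plane, so Lemma \ref{lem:forms} applies.

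For $n=3$, take a triangle. Given a sequence of length $n$, we may insert between $\ell_0$ and $\ell_1$ any unused line that avoids $f_0$, $f_1$ and $f_2$. These three points are not collinear, so exactly $(q-1)^2$ lines avoid them. None of $\ell_{-1},\ell_0,\ell_1,\ell_2$ does, so at most $\max\{0,n-4\}$ of the avoiding lines are in use. The sequence therefore extends whenever $n<(q-1)^2+4$.
\end{IEEEproof}

The lengths in \cite[Corollary 3.3]{CJKWY} are at most $q(q+2)/2$. Since
\[
2\big((q-1)^2+4\big)-q(q+2)=(q-3)^2+1>0,
\]
Theorem \ref{thm:long1} covers them all. The sequences above are dual to the orderings of points that Ding \etal{} \cite{DGZZZ,DZG} use for pair-distance five. Their longer case analysis produces such orderings for all lengths up to $q^2+q+1$, so the gain here is in the proof and not in the range.

\subsection{MDS Symbol-Pair Codes from Closed Trails}

A {\em closed trail} in a simple graph is a closed walk that repeats no edge. The next proposition is the idea of \cite[Proposition 3.2]{CJKWY}, specialized to cubic polynomials.

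\begin{prop}\label{prop:cubic}
If a triangle-free graph with at most $q+1$ vertices has a closed trail of length $n\ge4$, then an MDS $(n,n-2)_q$-symbol-pair code exists.
\end{prop}

\begin{IEEEproof}
Label the vertices by distinct elements of $\FF_q\cup\{\infty\}$. For a polynomial of degree at most three, let $f_i$ be its value at the $i$th vertex of the trail, the value at $\infty$ being the cubic coefficient. Three edges of a triangle-free graph cover at least four vertices, and the values at four vertices determine the polynomial. Now apply Lemma \ref{lem:forms}.
\end{IEEEproof}

For even $v$, put $M(v)=2\lfloor v^2/8\rfloor$. The trails we need are supplied by the following proposition, which is proved in the Appendix.

\begin{prop}\label{prop:trail}
Let $v\ge8$ be even and $10\le n\le M(v)+1$. There is a triangle-free graph with a closed trail of length $n$ and at most $v+\epsilon_1+\epsilon_2$ vertices. Here $\epsilon_1=1$ if $n$ is odd, $\epsilon_2=1$ if $n\in\{M(v)-2,M(v)-1\}$, and each is zero otherwise.
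\end{prop}

We obtain \cite[Corollary 3.4]{CJKWY}.

\begin{thm}\label{thm:long2}
Let $q\ge5$ and $n\ge4$. An MDS $(n,n-2)_q$-symbol-pair code exists if
\begin{enumerate}[(i)]
\item $q$ is odd and $n\le M(q-1)+2$;
\item $q$ is odd, $n$ is even, $n\le M(q+1)$ and $n\ne M(q+1)-2$; or
\item $q$ is even, $n\le q^2/4+1$ and $n\ne q^2/4-1$.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
We exhibit the graph required by Proposition \ref{prop:cubic}. For $n\le7$ take a cycle, for $n=8$ take $K_{2,4}$, and for $n=9$ subdivide an edge of $K_{2,4}$. These graphs have at most seven vertices. When $q=5$, only $n\in\{4,5,6,8\}$ occurs, and six vertices suffice.

For $n\ge10$ we have $q\ge7$, and we use Proposition \ref{prop:trail}. If $q$ is even, take $v=q$; then $M(v)=q^2/4$ and $\epsilon_1+\epsilon_2\le1$. If $q$ and $n$ are odd, take $v=q-1$; here $11\le n\le M(v)+1$ forces $v\ge8$. If $q$ is odd and $n$ is even, then (ii) holds, because $M(q-1)+2<M(q+1)-2$. In this case take $v=q+1$, so that $\epsilon_1=\epsilon_2=0$.
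\end{IEEEproof}

\section{MDS Symbol-Pair Codes over Arbitrary Alphabets and the Existence Theorem}\label{sec:exist}

From now on $q\ge2$ is any integer and $\Sigma=\ZZ_q$. We give three constructions and then deduce the existence theorem.

\subsection{MDS Symbol-Pair Codes with Extreme Pair-Distances}

The code with $d=n$ below is that of \cite[Proposition 4.2]{CJKWY}. Its dual serves for $d=4$, by the parity-check reasoning also used over fields in \cite[Section 2]{DGZZZ}.

\begin{prop}\label{prop:extreme}
If $d\le4$ or $d=n$, then an MDS $(n,d)_q$-symbol-pair code exists for every $q\ge2$.
\end{prop}

\begin{IEEEproof}
Let $h_0,\ldots,h_{n-1}\in\ZZ_q^2$ alternate between $(1,0)$ and $(0,1)$, except that $h_{n-1}=(1,1)$ when $n$ is odd. Any two cyclically consecutive $h_i$ form a basis. Reading the $h_i$ as linear forms, Lemma \ref{lem:forms} gives the case $d=n$.

For $d=2,3,4$, take respectively the linear codes
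\[
\ZZ_q^n,\qquad \Big\{\vu:\sum u_i=0\Big\},\qquad \Big\{\vu:\sum u_ih_i=0\Big\},
\]
each of size $q^k$. A vector with $w$ nonzero entries in $r$ cyclic runs, where $0<w<n$, has $w+r$ nonzero pairs. So a nonzero codeword with fewer than $d\le4$ nonzero pairs would be supported on at most $d-2$ consecutive coordinates. This is impossible in each of the three codes.
\end{IEEEproof}

\subsection{MDS Symbol-Pair Codes via Lifting}

A determinant equal to $\pm1$ is a unit in every ring, a fact familiar from the theory of regular matroids \cite{Oxley}. We use it to pass from $\ZZ_2$ to $\ZZ_q$.

Let $k\in\{3,4\}$. Call an integer form in $x_1,\ldots,x_k$ {\em admissible} if its coefficients lie in $\{0,1\}$ and, when $k=4$, it either involves $x_4$ or is one of $x_1,x_2,x_3$.

\begin{lem}\label{lem:lift}
If $k$ admissible forms are linearly independent modulo two, then their determinant is $\pm1$.
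\end{lem}

\begin{IEEEproof}
The determinant is odd, so it suffices to bound its absolute value by two. A $3\times3$ zero-one determinant has three terms of each sign, each of absolute value at most one. The three terms of either sign involve all nine entries. Hence the value $\pm3$ would force all entries to be one, in which case the determinant is zero. This settles $k=3$.

Let $k=4$. If one of the forms is $x_1$, $x_2$ or $x_3$, expanding along its row leaves a $3\times3$ zero-one determinant. Otherwise all four forms involve $x_4$. Subtract the first row from the others and expand along the column of $x_4$. Each remaining column has its entries in $\{0,1\}$ or in $\{0,-1\}$, so up to sign we again have a $3\times3$ zero-one determinant.
\end{IEEEproof}

\begin{prop}\label{prop:lift}
An MDS $(n,d)_q$-symbol-pair code exists for every $q\ge2$ when $(n,d)$ is one of $(6,5)$, $(7,6)$, $(7,5)$, $(8,6)$, $(9,7)$, $(10,8)$.
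\end{prop}

\begin{table}[ht]
\centering
\caption{Admissible forms $f_i$ and the sums $g_i=f_i+f_{i+1}$ modulo two. An entry such as $134$ stands for $x_1+x_3+x_4$.}
\label{tab:forms}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ccc|cccccccccc}
\hline
$(n,d)$ & $k$ & $i$ & 0&1&2&3&4&5&6&7&8&9\\
\hline
$(6,5)$ & 3 & $f_i$ & 1&2&3&123&23&13\\
 & & $g_i$ & 12&23&12&1&12&3\\
\hline
$(7,6)$ & 3 & $f_i$ & 1&2&3&12&23&123&13\\
 & & $g_i$ & 12&23&123&13&1&2&3\\
\hline
$(7,5)$ & 4 & $f_i$ & 14&24&34&124&234&1234&134\\
 & & $g_i$ & 12&23&123&13&1&2&3\\
\hline
$(8,6)$ & 4 & $f_i$ & 4&14&24&34&124&234&1234&134\\
 & & $g_i$ & 1&12&23&123&13&1&2&13\\
\hline
$(9,7)$ & 4 & $f_i$ & 1&2&3&4&134&234&14&1234&24\\
 & & $g_i$ & 12&23&34&13&12&123&23&13&124\\
\hline
$(10,8)$ & 4 & $f_i$ & 1&2&3&4&1234&24&14&234&124&134\\
 & & $g_i$ & 12&23&34&123&13&12&123&13&23&34\\
\hline
\end{tabular}
\end{table}

\begin{IEEEproof}
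Take the admissible forms $f_i$ of Table \ref{tab:forms}. Modulo two, the pair $(f_i,f_{i+1})$ spans the two-dimensional space $V_i=\{0,f_i,f_{i+1},g_i\}$. By Lemmas \ref{lem:forms} and \ref{lem:lift}, it suffices to show that any $k-1$ of the $V_i$ span $\FF_2^k$.

When $k=3$, the table shows that the $V_i$ are distinct, so any two of them span.

When $k=4$, the table shows that
\begin{enumerate}[(a)]
\item the $f_i$ are distinct, and none of them equals any $g_j$;
\item no form occurs three times among the $g_i$, and equal $g_i$ are at cyclic distance at least three.
\end{enumerate}
Join distinct $i,j\in\ZZ_n$ when $V_i\cap V_j\ne\{0\}$. By (a), this happens only if $j=i\pm1$ or $g_i=g_j$. By (b), the resulting graph is the $n$-cycle together with disjoint chords, each joining vertices at cyclic distance at least three. It therefore has no triangle. So among any three of the $V_i$, some two intersect trivially, and these two span $\FF_2^4$.
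\end{IEEEproof}

The forms for $(6,5)$, $(7,6)$, $(9,7)$ and $(10,8)$ are the columns of binary generator matrices in \cite[Table I]{CJKWY}. There they are used only for $q=2$. Lemma \ref{lem:lift} shows that they already work for every $q$.

\subsection{A Family of MDS Symbol-Pair Codes via a Permutation}

The case $(n,d)=(8,7)$ cannot be lifted, because there is no binary solution. We interleave two arithmetic progressions, in the spirit of the interleaving in \cite{CB} and the development in \cite[Section IV-B]{CJKWY}, and tie their common differences together by a permutation.

Let $\sigma$ be the identity on $\ZZ_q$ if $q$ is odd. If $q$ is even, put
\[
\sigma(2j)=j,\qquad \sigma(2j+1)=j+q/2\qquad(0\le j<q/2).
\]
Then $\sigma$ is a permutation of $\ZZ_q$ with the following property:
\begin{equation}\label{eq:sigma}
\text{if $t\ne t'$ and $2\sigma(t)=2\sigma(t')$, then $q$ is even and $t-t'=\pm1$.}
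\end{equation}

\begin{prop}\label{prop:87}
For every $q\ge3$, the vectors
\[
(x+y,\ x,\ y+t,\ x+s,\ y+2t,\ x+2s,\ y+3t,\ s),\qquad x,y,t\in\ZZ_q,\quad s=\sigma(t),
\]
form an MDS $(8,7)_q$-symbol-pair code.
\end{prop}

\begin{IEEEproof}
Take two distinct triples $(x,y,t)$, and let $X,Y,S,T$ be the differences of the values of $x,y,s,t$. Note that $S=0$ if and only if $T=0$. The two vectors differ by
\[
(X+Y,\ X,\ Y+T,\ X+S,\ Y+2T,\ X+2S,\ Y+3T,\ S),
\]
and we must show that at most one of its pairs vanishes. For $0\le i\le5$, pair $i$ vanishes exactly when
\begin{equation}\label{eq:stair}
X=-\lfloor i/2\rfloor S\quad\text{and}\quad Y=-\lceil i/2\rceil T.
\end{equation}

\begin{enumerate}[(i)]
\item {\em The case $S=T=0$}:

Here $(X,Y)\ne(0,0)$, so \eqref{eq:stair} never holds. Pairs 6 and 7 are $(Y,0)$ and $(0,X+Y)$, and they do not both vanish.

\item {\em The case $S,T\ne0$}:

Pairs 6 and 7 contain $S$ and do not vanish. Suppose that \eqref{eq:stair} holds for two indices $i<j$. Subtracting gives $aS=bT=0$, where
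\[
a=\lfloor j/2\rfloor-\lfloor i/2\rfloor,\qquad b=\lceil j/2\rceil-\lceil i/2\rceil .
\]
These integers satisfy $0\le a\le2$, $|a-b|\le1$ and $a+b>0$. Neither equals one, since $S,T\ne0$. Hence $a=2$ and $b\in\{2,3\}$. By \eqref{eq:sigma}, $2S=0$ forces $q$ to be even and $T=\pm1$. But then $q\ge4>b$, so $bT\ne0$, a contradiction.
\end{enumerate}
Thus there are $q^3$ codewords, and distinct ones agree in at most one pair.
\end{IEEEproof}

\subsection{Proof of the Existence Theorem}

Let $q(n,d)$ be the least $q_0\ge2$ such that an MDS $(n,d)_q$-symbol-pair code exists for every $q\ge q_0$.

\begin{thm}[{Chee \etal{} \cite[Theorem 4.1]{CJKWY}}]\label{thm:exist}
\hfill
\begin{enumerate}[(i)]
\item If $2\le d\le\min\{4,n\}$ or $d=n$, then $q(n,d)=2$.
\item $q(6,5)=q(7,6)=2$ and $q(8,7)=3$.
\item If $7\le n\le10$, then $q(n,n-2)=2$.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
Propositions \ref{prop:extreme}, \ref{prop:lift} and \ref{prop:87} provide all the required codes. It remains to exclude an MDS $(8,7)_2$-symbol-pair code, which we do by Plotkin's count, as in \cite{CJKWY}. Such a code has eight codewords, and each pair takes at most four values. So for each of the eight indices $i$, at least four sets $\{\vu,\vv\}$ of two codewords agree in pair $i$. As $8\cdot4>\binom82$, some two codewords agree in two pairs, a contradiction.
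\end{IEEEproof}

\section{Conclusion}

We proved the existence theorem of Chee \etal{} directly over $\ZZ_q$. Apart from the elementary cases $d\le4$ and $d=n$, the constructions consist of six binary codes, one determinant bound and one explicit nonlinear code. No product construction, finite field of order greater than two, classical MDS code or eulerian graph is needed. We also recovered their codes of length $\Omega(q^2)$ without decomposing graphs into Hamilton cycles.

\appendices
\section{Closed Trails in Triangle-Free Graphs}

Hor\v{n}\'ak and Wo\'zniak \cite{HW} proved a much stronger decomposition theorem for closed trails in even complete bipartite graphs. We need only one trail at a time, and construct it directly. We use the fact that two edge-disjoint closed trails with a common vertex can be spliced into one.

\begin{IEEEproof}[Proof of Proposition \ref{prop:trail}]
Put $r=\lfloor v/4\rfloor$ and $s=\lceil v/4\rceil$. Then $r,s\ge2$, $v=2r+2s$ and $M(v)=4rs$. Splitting each side of $K_{2r,2s}$ into sets of size two partitions its edges into $rs$ cycles of length four. Order these cycles so that each one after the first meets an earlier one, and so that the first four form a $K_{4,4}$, with sides $\{1,2,3,4\}$ and $\{a,b,c,d\}$. Splicing the first $j$ cycles gives closed trails of lengths $4,8,\ldots,4rs$.

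Now replace the first four cycles by the closed trail
\[
4,\ a,\ 1,\ d,\ 2,\ b,\ 4,\ c,\ 3,\ d,\ 4,
\]
which has length ten and visits the same eight vertices. Splicing in the remaining cycles gives lengths $10,14,\ldots,4rs-6$. These trails do not use the edges $\{1,b\}$ and $\{3,b\}$. Splicing the cycle $1,b,3,e,1$ into the longest of them, where $e$ is a new vertex, gives length $4rs-2$ in $K_{2r,2s+1}$. This settles all even $n$.

For odd $n$, subdivide one edge of the trail of length $n-1$. This adds one vertex and creates no triangle.
\end{IEEEproof}

\begin{thebibliography}{9}

\bibitem{CB}
Y.~Cassuto and M.~Blaum, ``Codes for symbol-pair read channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~57, no.~12, pp. 8011--8020, 2011.

\bibitem{CJKWY}
Y.~M. Chee, L.~Ji, H.~M. Kiah, C.~Wang, and J.~Yin, ``Maximum distance separable codes for symbol-pair read channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~59, no.~11, pp. 7259--7267, 2013; arXiv:1211.1728.

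\bibitem{KZL}
X.~Kai, S.~Zhu, and P.~Li, ``A construction of new MDS symbol-pair codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~61, no.~11, pp. 5828--5834, 2015.

\bibitem{DGZZZ}
B.~Ding, G.~Ge, J.~Zhang, T.~Zhang, and Y.~Zhang, ``New constructions of MDS symbol-pair codes,'' \emph{Des. Codes Cryptogr.}, vol.~86, 2018; arXiv:1605.08859.

\bibitem{DZG}
B.~Ding, T.~Zhang, and G.~Ge, ``Maximum distance separable codes for $b$-symbol read channels,'' \emph{Finite Fields Appl.}, vol.~49, 2018; arXiv:1609.09236.

\bibitem{Oxley}
J.~Oxley, \emph{Matroid Theory}, 2nd~ed. Oxford University Press, 2011.

\bibitem{HW}
M.~Hor\v{n}\'ak and M.~Wo\'zniak, ``Decomposition of complete bipartite even graphs into closed trails,'' \emph{Czechoslovak Math. J.}, vol.~53, no.~1, pp. 127--134, 2003.

\end{thebibliography}

\end{document}
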